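\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\chordalmke}{\textnormal{\textsc{Chordal}}-ke}
\newcommand{\compmke}{\textnormal{\textsc{Complete}}-ke}
\newcommand{\WdCS}{\textnormal{\textsc{Weighted $d$-colorable Subgraph}}}

\title{Tight subexponential algorithms on almost chordal graphs\\ without computing a fill-in}
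\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The class $\chordalmke$ consists of the graphs of fill-in at most $k$. Fomin and Golovach showed that a maximum weight induced $d$-colorable subgraph of such a graph can be found in time $2^{\Oh(\sqrt{k}(\log k+d\log d))}\cdot n^{\Oh(d)}$. We improve this to $2^{\Oh(\sqrt{dk})}\cdot n^{\Oh(d)}$, and we prove that both exponents are optimal up to constant factors under the Exponential Time Hypothesis (ETH). In particular, \textsc{Weighted Independent Set} is solvable in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$, which they left open. The same bound holds for \textsc{Weighted Feedback Vertex Set} and several problems with connectivity constraints.

Our algorithms do not require the fill-in to be small. It suffices that the graph has a tree decomposition with at most $k$ nonedges in each bag, and this decomposition need not be given. More generally, if there is a tree decomposition in which every bag has a $t$-degenerate complement, then we obtain the running time $2^{\Oh(dt)}\cdot n^{\Oh(d)}$, again optimal under ETH.

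Finally, we answer another question of Fomin and Golovach by giving a polynomial Turing kernel for \textsc{Independent Set} on $\chordalmke$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm for graphs that are close to a tractable class usually has two stages. It first finds a small modification that brings the input into the class, and then uses this modification to solve the problem. The first stage can be the more expensive one, and then one would like to avoid it.

This situation arises for $\chordalmke$, the class of graphs that become chordal after the addition of at most $k$ edges. Fomin and Golovach~\cite{FG} designed subexponential parameterized algorithms on this class. Their central problem is \WdCS, which asks for an induced $d$-colorable subgraph of maximum weight. They call a tree decomposition \emph{$k$-almost chordal} if every bag spans at most $k$ nonedges. When such a decomposition is supplied, they solve the problem in time $2^{\Oh(\sqrt k\cdot d\log d)}\cdot n^{\Oh(d)}$~\cite[Theorem~1]{FG}. For a graph in $\chordalmke$, they obtain the decomposition from the \textsc{Minimum Fill-in} algorithm of Fomin and Villanger~\cite{FV}, and the total running time becomes
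\[
2^{\Oh(\sqrt{k}(\log k+d\log d))}\cdot n^{\Oh(d)}.
\]
They leave open whether $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$ is attainable for $d=1$. They also point out that a graph with a $k$-almost chordal decomposition can have much larger fill-in, and that no fixed-parameter algorithm is known for finding the decomposition in that case. We obtain the following results.

\medskip\noindent\emph{Subexponential parameterized algorithms.}
Our main result, Theorem~\ref{thm:main}, solves \WdCS{} in time
\[
2^{\Oh(\sqrt{dk})}\cdot n^{\Oh(d)}
\]
on every graph that \emph{has} a $k$-almost chordal tree decomposition. Thus the factor $\log k$ disappears, the factor $d\log d$ drops to $\sqrt d$, and neither a given decomposition nor a bound on the fill-in is needed. We also obtain the running time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$, in place of $2^{\Oh(\sqrt k\log k)}\cdot n^{\Oh(1)}$, for the weighted versions of \textsc{Feedback Vertex Set}, \textsc{Connected Vertex Cover} and several related problems (Theorem~\ref{thm:ext}).

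The method applies to a wider class. Call a tree decomposition \emph{$t$-codegenerate} if the subgraph induced by each bag has a $t$-degenerate complement. A $k$-almost chordal decomposition has this property for $t=\lceil\sqrt{2k}\rceil$. Graphs of treewidth at most $t$ have such decompositions, as do graphs that become chordal after deleting $t$ vertices, and graphs obtained from a chordal graph by deleting the edges of an arbitrarily large $t$-degenerate subgraph. On all graphs with a $t$-codegenerate decomposition we get the running time $2^{\Oh(dt)}\cdot n^{\Oh(d)}$.

The key step is Lemma~\ref{lem:containers}. In polynomial time it lists at most $n^2$ vertex sets, each of which would be allowed as a bag, such that every bag of the unknown decomposition is covered by two listed sets and $2t$ further vertices. The two sets can be guessed, and suitable further vertices can be found by a minimum cut computation.

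\medskip\noindent\emph{Lower bounds.}
Under ETH there is a constant $\varepsilon>0$, independent of $d$, such that for every fixed $d$ the running times $2^{\varepsilon\sqrt{dk}}\cdot n^{\Oh(1)}$ and $2^{\varepsilon dt}\cdot n^{\Oh(1)}$ are impossible (Theorem~\ref{thm:lower}). A known reduction shows that the factor $n^{\Oh(d)}$ is needed too. Hence all the exponents in Theorem~\ref{thm:main} are optimal up to constant factors.

\medskip\noindent\emph{Kernelization.}
The last question in~\cite{FG} is whether \textsc{Independent Set} on $\chordalmke$ has a polynomial kernel or a polynomial Turing kernel. We give a Turing kernel whose queries have $\Oh(k^2)$ vertices (Theorem~\ref{thm:kernel}).

\medskip\noindent\textbf{Previous work.}
Apart from~\cite{FG}, the closest work is that of Jacob, Panolan, Raman and Sahlot~\cite{JPRS}. For a graph with a chordal vertex deletion set of size $t$, they construct in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$ a tree decomposition whose bags consist of four cliques and $\Oh(t)$ vertices, without finding the deletion set. We follow their plan of running the recursion of Robertson and Seymour~\cite{RS} with separators made of a few dense sets and a few vertices. Their dense sets come from the list of all maximal cliques. This list is too long for us, since a complete graph minus a matching of size $k$ has $2^k$ maximal cliques. Lemma~\ref{lem:containers} is the replacement.

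A $t$-codegenerate decomposition has no independent set of size $t+2$ in any bag. Decompositions with bounded independence number were introduced by Yolov~\cite{Yolov} and by Dallard, Milani\v{c} and \v{S}torgel~\cite{DMS}. Dallard et al.~\cite{DFGKM} approximate them within a constant factor in time $2^{\Oh(t^2)}\cdot n^{\Oh(t)}$. For $k$-almost chordal decompositions this is $2^{\Oh(k)}\cdot n^{\Oh(\sqrt k)}$, which is not a fixed-parameter bound.

We borrow several other ideas. Adding edges between vertices that must share a bag is used by Bodlaender~\cite{Bod} and by Yolov~\cite{Yolov}. Integer partitions were used to prove subexponential bounds by Fomin and Pilipczuk~\cite{FP}. Section~\ref{sec:ext} uses the parity arguments of Cygan et al.~\cite{CutCount} and the rank-based approach of Bodlaender et al.~\cite{BCKN}. The use of these techniques when a fill-in is given was already suggested in~\cite{FG}.

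\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions and the results that we quote. The tree decompositions are constructed in Section~\ref{sec:decomp} and used in Section~\ref{sec:algo}. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:kernel} gives the Turing kernel. Open problems are collected in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.}
Graphs are finite and simple. The input graph $G$ has $n\geq 2$ vertices, and $\alpha(G)$ is its independence number. For $U\subseteq V(G)$, we write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. A \emph{nonneighbor} of $v$ is a vertex outside $N[v]$. A set $S$ \emph{separates} $L$ from $R$ if it meets every path from $L$ to $R$, including one-vertex paths. A smallest such set can be found in polynomial time by a maximum flow computation.

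A set $Y\subseteq V(G)$ is a \emph{$k$-almost clique} if at most $k$ pairs of its vertices are nonadjacent. It is \emph{$t$-codegenerate} if every nonempty $Y'\subseteq Y$ contains a vertex with at most $t$ nonneighbors in $Y'$. Equivalently, $Y$ has an ordering in which every vertex has at most $t$ later nonneighbors. This can be tested greedily. A graph of minimum degree $\delta$ has at least $\delta(\delta+1)/2$ edges, which gives the following observation, also used in~\cite{FG}.

\begin{observation}\label{obs:codeg}
Every $k$-almost clique is $\lceil\sqrt{2k}\rceil$-codegenerate.
\end{observation}

\noindent\textbf{Graph classes.}
A graph is \emph{chordal} if all its induced cycles are triangles. A chordal graph has a tree decomposition whose bags are cliques. It also has a \emph{perfect elimination ordering}, in which the later neighbors of each vertex form a clique, and such an ordering can be computed in polynomial time~\cite{Golumbic}. The class $\compmke\subseteq\chordalmke$ consists of the graphs with at most $k$ nonedges.

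\begin{proposition}[\cite{NSS}]\label{prop:nss}
Given $G$ and $k$, one can in polynomial time either conclude that $G\notin\chordalmke$ or make $G$ chordal by adding at most $8k^2$ edges.
\end{proposition}

\noindent\textbf{Tree decompositions.}
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $X_s\subseteq V(G)$ at every node $s$, such that every edge of $G$ lies in a bag and, for every vertex $v$, the nodes whose bags contain $v$ form a nonempty subtree $T_v$. We use the following consequence of the definition: if $P$ is a path in $G-X_s$, then the subtrees $T_v$ for $v\in V(P)$ all lie in one component of $T-s$.

A tree decomposition is $k$-almost chordal if its bags are $k$-almost cliques, and $t$-codegenerate if its bags are $t$-codegenerate. Every graph in $\chordalmke$ inherits a $k$-almost chordal decomposition from a chordal supergraph.

If $T$ is rooted, then $V_s$ is the union of the bags at $s$ and its descendants. A rooted decomposition is \emph{nice} if the root and the leaves have empty bags and each non-leaf node is of one of three types. An \emph{introduce} node adds one vertex to the bag of its only child, a \emph{forget} node removes one vertex from it, and a \emph{join} node has two children with the same bag as its own. In polynomial time, any tree decomposition can be turned into a nice one whose bags are subsets of the original bags~\cite{Book}.

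\medskip\noindent\textbf{Parameterized complexity and kernelization.}
We follow the terminology of~\cite{Book}. Arithmetic operations on weights have unit cost. ETH asserts that, for some $c>0$, \textsc{3-SAT} on $N$ variables has no algorithm with running time $\Oh(2^{cN})$.

\begin{proposition}[\cite{IPZ,JS}; \cite{CHKX}]\label{prop:eth}
Assume ETH.
\begin{itemize}
\item[(i)] There is $\delta>0$ such that \textnormal{\textsc{Independent Set}} on $N$-vertex graphs of maximum degree at most three cannot be solved in time $2^{\delta N}\cdot N^{\Oh(1)}$.
\item[(ii)] For no computable $f$ can the existence of a dominating set of size $d$ in an $N$-vertex graph be decided in time $f(d)\cdot N^{o(d)}$.
\end{itemize}
\end{proposition}

A \emph{polynomial Turing kernel} is a polynomial time algorithm for a parameterized problem that may query an oracle on instances of that problem whose size and parameter are polynomial in $k$.

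\begin{proposition}[\cite{NT}]\label{prop:nt}
Given a graph $G$ with a vertex cover of size $q$, one can compute in polynomial time a graph $G'$ with at most $2q$ vertices and an integer $r$ such that $\alpha(G)=\alpha(G')+r$.
\end{proposition}

\section{Constructing tree decompositions}\label{sec:decomp}

The next definition lets us treat both kinds of decompositions together.

\begin{definition}
Let $t\geq 1$ be an integer. A nonempty family $\cP$ of subsets of $V(G)$ is \emph{$t$-admissible} if it is closed under taking subsets and all its members are $t$-codegenerate. A \emph{$\cP$-decomposition} is a tree decomposition of $G$ with all bags in $\cP$.
\end{definition}

Throughout this section, $\cP$ is a $t$-admissible family given by a polynomial time membership test. We make no attempt to optimize constants. We start with the key lemma.

\begin{lemma}\label{lem:containers}
In polynomial time one can either conclude that $G$ has no $\cP$-decomposition, or compute a nonempty family $\cF\subseteq\cP$ of at most $n^2$ sets with the following property. For every $t$-codegenerate set $B\subseteq V(G)$ there are $F,F'\in\cF$ with $|B\setminus(F\cup F')|\leq 2t$.
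\end{lemma}

\begin{proof}
Start with $H=G$. As long as $H$ has distinct nonadjacent vertices $u,v$ with $N_H(u)\cap N_H(v)\notin\cP$, add the edge $uv$ to $H$. The family $\cP$ does not change during this process.

Every $\cP$-decomposition of $G$ remains a tree decomposition of $H$. Indeed, suppose that it is a tree decomposition of the current graph $H$, and that $u$ and $v$ share no bag. Let $s$ be the node of $T_u$ closest to $T_v$. The subtree of a common neighbor of $u$ and $v$ meets both $T_u$ and $T_v$, so it contains $s$. Hence $N_H(u)\cap N_H(v)\subseteq X_s\in\cP$, and the rule does not add $uv$.

From now on $H$ is the final graph. We order its vertices as $v_1,\dots,v_n$ greedily. If $R$ is the set of vertices not yet chosen, we take as $v_i$ any vertex of $R$ such that
\[
F_i:=N_H[v_i]\cap R\in\cP .
\]
If $G$ has a $\cP$-decomposition, then such a vertex exists. To see this, root the decomposition and choose $v\in R$ for which the top node $s$ of $T_v$ is deepest. For $x\in N_H[v]\cap R$, the subtree $T_x$ meets $T_v$ and its top node is not deeper than $s$. So $x\in X_s$, and $N_H[v]\cap R\subseteq X_s\in\cP$. Thus we may reject if the greedy procedure gets stuck. Otherwise we output
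\[
\cF=\{F_1,\dots,F_n\}\cup\{N_H(u)\cap N_H(v)\mid u\neq v,\ uv\notin E(H)\}.
\]
Then $\cF\subseteq\cP$ and $|\cF|\leq n^2$. Note that every clique of $H$ is contained in some $F_i$, namely the one defined by its first vertex.

Let $B$ be $t$-codegenerate. If $B$ is a clique of $H$, we are done. Otherwise, order $B$ as $b_1,\dots,b_r$ so that each vertex has at most $t$ later nonneighbors in $G$, and hence in $H$. Let $j$ be the smallest index such that $b_ib_j\notin E(H)$ for some $i<j$. Then $\{b_1,\dots,b_{j-1}\}$ is a clique of $H$, so it lies in some $F\in\cF$. Put $F'=N_H(b_i)\cap N_H(b_j)\in\cF$. Every vertex of $B\setminus(F\cup F')$, including $b_j$, is a later nonneighbor of $b_i$ or of $b_j$. There are at most $2t$ such vertices.
\end{proof}

Every clique lies in a bag of every tree decomposition. We need an approximate version of this fact.

\begin{lemma}\label{lem:home}
For every tree decomposition of $G$ and every $t$-codegenerate set $Y$, there is a node $s$ with $|Y\setminus X_s|\leq 2t$.
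\end{lemma}

\begin{proof}
For adjacent nodes $s,s'$, let $Y(s,s')$ be the set of those $v\in Y$ for which $T_v$ lies in the component of $T-s$ containing $s'$. The sets $Y(s,s')$ and $Y(s',s)$ are disjoint and no edge joins them. Their union is $t$-codegenerate, so one of them has size at most $t$. We can therefore orient the edges of $T$ so that $|Y(s,s')|\leq t$ whenever $ss'$ points to $s$.

Let $s$ be a node to which all incident edges point. The sets $Y(s,s')$ partition $Y\setminus X_s$ into parts of size at most $t$, with no edges between different parts. If $Y\setminus X_s$ is nonempty, then it contains a vertex $v$ with at most $t$ nonneighbors in $Y\setminus X_s$. The part of $v$ has at most $t$ vertices, and all the other parts together have at most $t$ vertices.
\end{proof}

A \emph{cover} of a set $W\subseteq V(G)$ is a collection $\cC$ of \emph{pieces} whose union contains $W$. Each piece is declared either large or small. A \emph{large} piece is a member of $\cP$ and has \emph{cost} $12t$. A \emph{small} piece consists of one vertex and has cost $1$. Pieces may overlap, and the cost of a collection is the sum of the costs of its pieces.

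\begin{lemma}\label{lem:split}
Suppose that $G$ has a $\cP$-decomposition, and let $\cF$ be as in Lemma~\ref{lem:containers}. Let $\cC$ be a collection of pieces of cost at most $180t$. Then there are a partition of $\cC$ into two possibly empty collections $\cL,\cR$ of cost at most $120t$ each, sets $F,F'\in\cF$, and a set $Z$ of at most $32t$ vertices, such that $F\cup F'\cup Z$ separates $\bigcup\cL$ from $\bigcup\cR$.
\end{lemma}

\begin{proof}
Fix a $\cP$-decomposition. We assign a node $h(Y)$ to each piece $Y$. For a small piece we require $Y\subseteq X_{h(Y)}$. For a large piece we require $|Y\setminus X_{h(Y)}|\leq 2t$, which is possible by Lemma~\ref{lem:home}. There are at most $15$ large pieces, so the set $Z_0=\bigcup_{Y\in\cC}(Y\setminus X_{h(Y)})$ has at most $30t$ vertices.

Choose a node $s$ such that the pieces assigned to any one component of $T-s$ have total cost at most $90t$; a weighted centroid of $T$ will do. We divide $\cC$ into groups. The pieces assigned to a component of $T-s$ form one group, and each piece assigned to $s$ is a group by itself. Every group has cost at most $90t$.

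If some group has cost at least $60t$, let $\cL$ be that group. Otherwise, add groups to $\cL$ one by one until its cost reaches $60t$ or no group is left. In both cases $\cL$ and $\cR=\cC\setminus\cL$ have cost at most $120t$.

We claim that $X_s\cup Z_0$ separates $\bigcup\cL$ from $\bigcup\cR$. Consider a piece $Y$ and a vertex $v\in Y\setminus(X_s\cup Z_0)$. Then $v\in X_{h(Y)}$ and $h(Y)\neq s$, so $T_v$ lies in the component of $T-s$ containing $h(Y)$. Hence two pieces joined by a path that avoids $X_s\cup Z_0$ belong to the same group, and the claim follows.

Finally, take $F,F'\in\cF$ with $|X_s\setminus(F\cup F')|\leq 2t$, and put $Z=Z_0\cup(X_s\setminus(F\cup F'))$.
\end{proof}

\begin{theorem}\label{thm:decomp}
Let $\cP$ be a $t$-admissible family with a polynomial time membership test. In time $2^{\Oh(t)}\cdot n^{\Oh(1)}$ one can either conclude that $G$ has no $\cP$-decomposition, or construct a tree decomposition of $G$ with at most $n+1$ nodes in which every bag is covered by at most $17$ members of $\cP$ and at most $213t$ further vertices.
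\end{theorem}

\begin{proof}
We first apply Lemma~\ref{lem:containers}, and assume that it returns $\cF$. We then use a recursive procedure. Its input is a nonempty set $U$ inducing a connected subgraph, together with a cover $\cC$ of $N(U)$ of cost at most $180t$. Its output is a rooted tree decomposition of $G[N[U]]$ whose root bag contains $N(U)$.

The procedure searches for $\cL,\cR,F,F',Z$ as in Lemma~\ref{lem:split}. It tries the at most $2^{180t}$ partitions of $\cC$ and the at most $n^4$ pairs $F,F'$. For each choice it looks for $Z$ by a minimum cut computation in $G-(F\cup F')$. If the search fails, then $G$ has no $\cP$-decomposition and we stop.

Otherwise, write $L=\bigcup\cL$, $R=\bigcup\cR$ and $S=F\cup F'\cup Z$. Pick any $u\in U$ and create the root bag
\[
X=N(U)\cup(S\cap U)\cup\{u\}.
\]
It is covered by at most $15+2$ members of $\cP$ and at most $180t+32t+1\leq 213t$ vertices.

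Let $U'$ be the vertex set of a component of $G[U\setminus X]$. Then $N(U')\subseteq X\subseteq L\cup R\cup S\cup\{u\}$. Since $G[U']$ is connected and avoids $S$, the set $N(U')$ cannot meet both $L\setminus S$ and $R\setminus S$. By symmetry, assume that $N(U')\subseteq L\cup S\cup\{u\}$. We cover $N(U')$ by the pieces of $\cL$, the large pieces $F$ and $F'$, and one small piece for each vertex of $Z\cup\{u\}$. This cover has cost at most
\[
120t+24t+32t+1\leq 180t .
\]
So we can call the procedure on every such $U'$ and attach the resulting roots to $X$.

Every vertex and every edge of $G[N[U]]$ lies in $X$ or in some $N[U']$. Two different sets $N[U']$ intersect only within $X$. Moreover, $N[U']\cap X=N(U')$ is contained in the root bag for $U'$. Hence the result is a tree decomposition of $G[N[U]]$.

We run the procedure on each component of $G$ with the empty cover, and attach the results to a common empty bag. The vertices $u$ picked in different calls are distinct, so there are at most $n$ calls. Each call creates one bag and takes time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
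\end{proof}

\section{Tight algorithms for induced $d$-colorable subgraphs}\label{sec:algo}

We consider the following problem.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\WdCS\\[2pt]
\emph{Input:} A graph $G$, weights $w\colon V(G)\to\mathbb{Q}$ and an integer $d\geq 1$.\\
\emph{Task:} Maximize $\sum_{v\in A}w(v)$ over the sets $A\subseteq V(G)$ with $G[A]$ $d$-colorable.
\end{minipage}}
\end{center}

A \emph{partial $d$-coloring} of $X\subseteq V(G)$ is a map $c\colon X\to\{0,1,\dots,d\}$ such that the \emph{color classes} $c^{-1}(1),\dots,c^{-1}(d)$ are independent. Its weight $w(c)$ is the total weight of the vertices with a nonzero value.

Counting the color classes of a $k$-almost clique separately, as in~\cite{FG}, gives the exponent $d\sqrt k$. The next lemma saves a factor $\sqrt d$ by using that the classes are disjoint.

\begin{lemma}\label{lem:count}
Let $d,k,t\geq 1$ and $Y\subseteq V(G)$. The number of partial $d$-colorings of $Y$ is at most
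\begin{itemize}
\item[(i)] $(n+1)^d\cdot e^{4\sqrt{dk}}$ if $Y$ is a $k$-almost clique, and
\item[(ii)] $(1+2^tn)^d$ if $Y$ is $t$-codegenerate.
\end{itemize}
\end{lemma}

\begin{proof}
For (ii), order $Y$ so that each vertex has at most $t$ later nonneighbors. A nonempty independent set is determined by its first vertex and a subset of the later nonneighbors of that vertex. So each color class can be chosen in at most $1+2^tn$ ways.

For (i), order $Y$ as $y_1,\dots,y_r$ so that $\delta_1\geq\dots\geq\delta_r$, where $\delta_j$ is the number of nonneighbors of $y_j$ in $Y$. Then $j\delta_j\leq\delta_1+\dots+\delta_j\leq 2k$ for all $j$. Call the last vertex of a nonempty color class its \emph{leader}. There are at most $(n+1)^d$ ways to specify, for every color, its leader or that it is unused. Fix one of them.

Let $\ell_i$ be the number of leaders $y_j$ with $j>i$ that are nonadjacent to $y_i$. The colors of the leaders are fixed. Any other vertex $y_i$ receives either $0$ or the color of one of these $\ell_i$ leaders. So at most $\prod_i(1+\ell_i)$ partial colorings have the chosen leaders. A leader $y_j$ is counted in $\ell_i$ for at most $\delta_j$ indices $i$, all smaller than $j$. Therefore
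\[
\sum_{i=1}^r i\ell_i\leq\sum_{y_j\text{ a leader}}j\delta_j\leq 2dk .
\]

We finish with the usual estimate for the number of integer partitions. For every $\tau>0$,
\[
1+\ell_i\leq\sum_{m=0}^{\ell_i}e^{\tau i(\ell_i-m)}\leq\frac{e^{\tau i\ell_i}}{1-e^{-\tau i}}
\qquad\text{and}\qquad
\sum_{i\geq1}\ln\frac{1}{1-e^{-\tau i}}=\sum_{m\geq1}\frac{1}{m(e^{\tau m}-1)}\leq\frac{\pi^2}{6\tau}.
\]
Hence $\prod_i(1+\ell_i)\leq\exp\bigl(2dk\tau+\pi^2/(6\tau)\bigr)$. For $\tau=1/\sqrt{dk}$ this is at most $e^{4\sqrt{dk}}$.
\end{proof}

We can now prove the main theorem. In both parts, no decomposition is included in the input.

\begin{theorem}\label{thm:main}
There are algorithms that take an instance $(G,w,d)$ of \WdCS{} and do the following.
\begin{itemize}
\item[(i)] Given $k\geq1$, in time $2^{\Oh(\sqrt{dk})}\cdot n^{\Oh(d)}$ either find an optimal solution or correctly report that $G$ has no $k$-almost chordal tree decomposition.
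\item[(ii)] Given $t\geq1$, in time $2^{\Oh(dt)}\cdot n^{\Oh(d)}$ either find an optimal solution or correctly report that $G$ has no $t$-codegenerate tree decomposition.
\end{itemize}
The hidden constants are absolute.
\end{theorem}

\begin{proof}
For (i), let $\cP$ be the family of $k$-almost cliques and let $t=\lceil\sqrt{2k}\rceil$. For (ii), let $\cP$ be the family of $t$-codegenerate sets. By Observation~\ref{obs:codeg}, $\cP$ is $t$-admissible in both cases. We apply Theorem~\ref{thm:decomp} and assume that it returns a decomposition, which we root arbitrarily.

A partial $d$-coloring of a bag is determined by its restrictions to at most $17$ members of $\cP$ and by its values on at most $213t$ vertices. We use Lemma~\ref{lem:count} and the bound $\log(d+1)=\Oh(\sqrt d)$. Every bag has at most $M$ partial $d$-colorings, where in case (i)
\[
M=\bigl((n+1)^de^{4\sqrt{dk}}\bigr)^{17}(d+1)^{213t}=2^{\Oh(\sqrt{dk})}\cdot n^{\Oh(d)},
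\]
and in case (ii)
\[
M=(1+2^tn)^{17d}(d+1)^{213t}=2^{\Oh(dt)}\cdot n^{\Oh(d)}.
\]
They can be listed by backtracking in time $M\cdot(dn)^{\Oh(1)}$, because a partial $d$-coloring of a subset of a bag always extends to the bag by zeros.

For a node $s$ and a partial $d$-coloring $c$ of $X_s$, let $\opt[s,c]$ be the maximum weight of a partial $d$-coloring of $V_s$ that extends $c$. The sets $V_{s'}\setminus X_s$, taken over the children $s'$ of $s$, partition $V_s\setminus X_s$ and satisfy $N(V_{s'}\setminus X_s)\subseteq X_s\cap X_{s'}$. So the extensions of $c$ to these sets can be chosen independently, and
\[
\opt[s,c]=w(c)+\sum_{s'\text{ a child of }s}\Bigl(\max_{c'}\opt[s',c']-w\bigl(c|_{X_s\cap X_{s'}}\bigr)\Bigr),
\]
where $c'$ ranges over the partial $d$-colorings of $X_{s'}$ that agree with $c$ on $X_s\cap X_{s'}$. All values are computed bottom-up in time $M^2\cdot(dn)^{\Oh(1)}$. The optimum is the largest value at the root, and a solution is recovered by following the maximizing choices.
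\end{proof}

The parameter need not be known in advance, as we can try $k=1,2,\dots$ until the algorithm succeeds. Taking $d\in\{1,2\}$ and passing to complements of solutions, we obtain the following.

\begin{corollary}\label{cor:wis}
On $\chordalmke$, the weighted versions of \textnormal{\textsc{Independent Set}}, \textnormal{\textsc{Vertex Cover}}, \textnormal{\textsc{Bipartite Subgraph}} and \textnormal{\textsc{Odd Cycle Transversal}} are solvable in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$ with no fill-in given. In particular, they are solvable in polynomial time for $k=\Oh(\log^2 n)$.
\end{corollary}

\subsection{Extensions}\label{sec:ext}

Let $H$ be a graph on the vertex set $\{1,\dots,d\}$. In the proof of Theorem~\ref{thm:main} we may keep only those partial $d$-colorings whose nonzero part is a homomorphism to $H$. This condition is checked edge by edge, so the recurrence remains valid. Hence both bounds also hold for finding a maximum weight induced subgraph with a homomorphism to $H$.

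We turn to global constraints. A \emph{specification} is a fixed conjunction of some of the following conditions on a set $A\subseteq V(G)$, containing at least one of (a) and (b).
\begin{itemize}
\item[(a)] $G[A]$ is a forest.
\item[(b)] All degrees of $G[A]$ belong to a fixed nonempty finite set $D$.
\item[(c)] $G[A]$ has exactly one component.
\item[(d)] $G-A$ has exactly one component.
\end{itemize}
A set satisfying the specification is \emph{feasible}.

\begin{theorem}\label{thm:ext}
Fix a specification. Given a vertex-weighted graph $G$ and $t\geq1$ such that $G$ has a $t$-codegenerate tree decomposition, one can find a feasible set of maximum weight, or conclude that there is none, in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
\end{theorem}

\begin{proof}
Feasible sets induce $d$-colorable graphs for a constant $d$, namely $d=2$ or $d=1+\max D$. We apply Theorem~\ref{thm:decomp} to the family of $t$-codegenerate sets and make the resulting decomposition nice. An independent subset of a bag has at most $a=17(t+1)+213t$ vertices.

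A \emph{state} is a pair $(s,S)$, where $S\subseteq X_s$ induces a $d$-colorable graph. Then $|S|\leq da=\Oh(t)$. As in the proof of Theorem~\ref{thm:main}, all states can be listed in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$. A \emph{partial solution} for $(s,S)$ is a set $P\subseteq V_s$ with $P\cap X_s=S$. A \emph{completion} is a set $Q\subseteq V(G)\setminus V_s$. There are no edges between $P\setminus S$ and $Q$.

\begin{claim}\label{cl:rank}
For every state there are $r=2^{\Oh(t)}$ and maps $\varphi,\psi$ into $\mathbb{F}_2^{\,r}$ such that $P\cup Q$ is feasible if and only if $\langle\varphi(P),\psi(Q)\rangle=1$. The vector $\varphi(P)$ is computable in time $2^{\Oh(t)}\cdot n^{\Oh(1)}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:rank}]
Inner products multiply under tensor products, so it suffices to treat each condition separately.

For (a), a graph with cycle space of dimension $\gamma$ has exactly $2^\gamma$ edge sets in which all degrees are even. This number is odd if and only if the graph is a forest. Split the edges of $G[P\cup Q]$ into the set $E_1$ of edges inside $P$ and the set $E_2$ of edges with an end in $Q$. Only vertices of $S$ can be incident with both sets. For $J\subseteq S$, let $m_i(J)$ be the number of subsets of $E_i$ whose set of odd-degree vertices is $J$. Then $2^\gamma=\sum_J m_1(J)m_2(J)$. We take the parities of $m_1(J)$ and $m_2(J)$ as the coordinates of $\varphi(P)$ and $\psi(Q)$. They are computed by Gaussian elimination.

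For (b), the coordinates are indexed by the maps $g\colon S\to\{0,\dots,\max D\}$. Put $\varphi(P)_g=1$ exactly when, in $G[P]$, each $v\in S$ has degree $g(v)$ and all other degrees are in $D$. Put $\psi(Q)_g=1$ exactly when $g(v)+|N(v)\cap Q|\in D$ for all $v\in S$ and $|N(v)\cap(Q\cup S)|\in D$ for all $v\in Q$.

For (c) let $R=P\cup Q$, and for (d) let $R=V(G)\setminus(P\cup Q)$. Put $R_0=R\cap X_s$, $R_1=R\cap V_s$ and $R_2=R_0\cup(R\setminus V_s)$. The state determines $R_0$, and given the state, $P$ determines $R_1$ and $Q$ determines $R_2$. No edge joins $R_1\setminus R_0$ to $R_2\setminus R_0$. If $R_0=\emptyset$, then $G[R]$ has one component exactly when one of $G[R_1],G[R_2]$ has one component and the other has no vertices. These two alternatives are exclusive, so two coordinates suffice.

Otherwise fix $x\in R_0$. If $G[R]$ has $\kappa$ components, then $2^{\kappa-1}$ unions of components contain $x$, and this number is odd exactly when $\kappa=1$. We count these unions by their intersection $J$ with $R_0$. The set $J$ is a union of components of $G[R_0]$ and contains $x$. Since $G[R_0]$ has at most $a$ components, there are at most $2^a$ such sets. Let $m_i(J)$ be the number of unions of components of $G[R_i]$ that intersect $R_0$ in exactly $J$. Then $2^{\kappa-1}=\sum_J m_1(J)m_2(J)$, and again we use parities as coordinates. They can be read off from the components of $G[R_i]$.
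\end{proof}

To \emph{reduce} a family of partial solutions for a state, we scan it in order of nonincreasing weight and keep $P$ only if $\varphi(P)$ is outside the span of the vectors kept so far. At most $r$ sets remain. For every $P$ in the family, $\varphi(P)$ is a sum of vectors $\varphi(P')$ of kept sets with $w(P')\geq w(P)$. So if $P\cup Q$ is feasible, then by Claim~\ref{cl:rank} the set $P'\cup Q$ is feasible for one of these $P'$.

We compute a family $\mathcal{A}[s,S]$ for each state, bottom-up. At a leaf it is $\{\emptyset\}$. At the other nodes it is obtained by reducing the following family, where $s'$, or $s_1$ and $s_2$, are the children of $s$:
\begin{itemize}
\item if $s$ introduces $v$, all sets $P\cup(S\cap\{v\})$ with $P\in\mathcal{A}[s',S\setminus\{v\}]$;
\item if $s$ forgets $v$, the family $\mathcal{A}[s',S]\cup\mathcal{A}[s',S\cup\{v\}]$, where the second term is empty if $(s',S\cup\{v\})$ is not a state;
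\item if $s$ is a join node, all sets $P_1\cup P_2$ with $P_i\in\mathcal{A}[s_i,S]$.
\end{itemize}
The following invariant holds: whenever $P\cup Q$ is feasible, there is $P'\in\mathcal{A}[s,S]$ such that $w(P')\geq w(P)$ and $P'\cup Q$ is feasible. Indeed, we apply the invariant at each child in turn, regarding the part of the current feasible set outside that child's set $V_{s'}$ as the completion. This turns $P$ into a member of the displayed family without losing weight or feasibility, and the reduction preserves the invariant. At the root the only completion is $\emptyset$, so we return a heaviest feasible member of the root family. All families have size $2^{\Oh(t)}$, which gives the running time.
\end{proof}

\begin{corollary}\label{cor:ext}
On graphs with a $k$-almost chordal tree decomposition, and in particular on $\chordalmke$, the weighted versions of the following problems are solvable in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$: \textnormal{\textsc{Feedback Vertex Set}, \textsc{Induced Tree}, \textsc{Induced Path}, \textsc{Induced Cycle}, \textsc{Induced Cycle Packing}, \textsc{Connected Vertex Cover}} and \textnormal{\textsc{Connected Feedback Vertex Set}}.
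\end{corollary}

\begin{proof}
Use $t=\lceil\sqrt{2k}\rceil$ and, respectively, the specifications (a); (a,c); (a,b,c) with $D=\{0,1,2\}$; (b,c) with $D=\{2\}$; (b) with $D=\{2\}$; (b,d) with $D=\{0\}$; and (a,d). As in~\cite{FG}, cycle packing means finding a heaviest induced subgraph all of whose components are cycles. The candidates $A=\emptyset$ and $A=V(G)$ are checked separately.
\end{proof}

\section{Lower bounds}\label{sec:lower}

To show that the exponent $\sqrt{dk}$ is necessary, we distribute an instance of \textsc{Independent Set} among the $d$ colors. Each color is then available to only a few vertices, so few nonedges are needed.

\begin{theorem}\label{thm:lower}
Assume ETH. There is $\varepsilon>0$ such that, for every fixed $d\geq1$, \WdCS{} can be solved neither in time $2^{\varepsilon\sqrt{dk}}\cdot n^{\Oh(1)}$ on $\compmke$, nor in time $2^{\varepsilon dt}\cdot n^{\Oh(1)}$ on graphs whose complement has maximum degree at most $t$. The degree of the polynomial is allowed to depend on $d$.
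\end{theorem}

\begin{proof}
Let $H$ be a graph with $N\geq d$ vertices and maximum degree at most three. Partition $V(H)$ into sets $W_1,\dots,W_d$ of size at most $2N/d$. An edge of $H$ is \emph{crossing} if its ends lie in different parts. The vertex set of $G$ consists of $V(H)$, vertices $a_1,\dots,a_d$, and a vertex $z_e$ for each crossing edge $e$. Put
\[
U_i=W_i\cup\{a_i\}\cup\{z_e\mid e\text{ is crossing and has an end in }W_i\}.
\]
Two distinct vertices are adjacent in $G$ exactly in the following cases:
\begin{itemize}
\item no set $U_i$ contains both of them;
\item they are the ends of an edge of $H$;
\item one of them is $z_e$ and the other is an end of $e$.
\end{itemize}
The vertices of $H$ have weight $1$. The remaining vertices are \emph{heavy} and have weight $N+1$. Let $q$ be their number. We claim that the optimum equals $(N+1)q+\alpha(H)$.

Let $I$ be an independent set of $H$. Give color $i$ to $a_i$ and to $I\cap W_i$. Each crossing edge $e$ has an end outside $I$. Choose such an end, and give $z_e$ color $i$ if it lies in $W_i$. Color class $i$ is contained in $U_i$ and is independent. So the optimum is at least $(N+1)q+\alpha(H)$.

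Consequently, an optimal solution $A$ contains all heavy vertices. Fix a $d$-coloring of $G[A]$. The vertices $a_i$ are pairwise adjacent, so we may assume that $a_i$ has color $i$. Then color class $i$ lies in $U_i$, and every vertex of $A\cap W_i$ has color $i$. In particular, $A$ does not contain both ends of a non-crossing edge. If $e$ joins $W_i$ to $W_j$ with $i\neq j$, then $z_e$ has color $i$ or $j$ and is adjacent to both ends of $e$. So $A$ does not contain both ends of $e$ either. Thus $A\cap V(H)$ is independent in $H$, and the claim follows.

We have $|V(G)|\leq 4N$ and $|U_i|\leq 4|W_i|+1\leq 9N/d$. Every nonedge lies in some $U_i$, so $G\in\compmke$ for $k=\lfloor 41N^2/d\rfloor$. Every vertex lies in at most two sets $U_i$, so it has at most $t=\lfloor 18N/d\rfloor$ nonneighbors. Hence $\sqrt{dk}\leq 7N$ and $dt\leq 18N$. The theorem follows from Proposition~\ref{prop:eth}(i) with $\varepsilon=\delta/18$.
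\end{proof}

For these graphs, the decomposition with a single bag is $k$-almost chordal and $t$-codegenerate. So the lower bounds hold even when a decomposition is supplied.

The exponent of $n$ is optimal as well. This follows from the reduction of Yannakakis and Gavril~\cite{YG}, which we recall for completeness.

\begin{observation}\label{obs:nd}
Assuming ETH, \WdCS{} cannot be solved on chordal graphs in time $f(d)\cdot n^{o(d)}$ for any computable $f$.
\end{observation}

\begin{proof}
Given a graph $H$ with $N\geq d$ vertices, take a clique on $V(H)$ and an independent set $\{v'\mid v\in V(H)\}$. Join $u\in V(H)$ to $v'$ whenever $u\notin N_H[v]$. This graph is chordal. An induced $d$-colorable subgraph with $N+d$ vertices must consist of all the vertices $v'$ and a set $K$ of $d$ clique vertices. Such a subgraph is $d$-colorable exactly when every $v'$ has a nonneighbor in $K$, that is, when $K$ dominates $H$. Now apply Proposition~\ref{prop:eth}(ii).
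\end{proof}

\section{Turing kernelization on $\chordalmke$}\label{sec:kernel}

Gavril's algorithm~\cite{Gavril} computes the independence number of a chordal graph by selecting cliques along a perfect elimination ordering. We run a similar process on an approximate triangulation and use the oracle to decide which cliques to select.

\begin{theorem}\label{thm:kernel}
\textnormal{\textsc{Independent Set}} on $\chordalmke$ has a polynomial Turing kernel. It makes at most $16k^2$ queries, each on a graph with at most $32k^2$ vertices.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nss}, we obtain a chordal graph $H$ by adding at most $8k^2$ edges to $G$. Let $X$ be the set of their ends, so $|X|\leq16k^2$. Let $v_1,\dots,v_n$ be a perfect elimination ordering of $H$. Let $B_j$ be the clique of $H$ formed by $v_j$ and its later neighbors.

We define index sets $J_0\subseteq\dots\subseteq J_n$, starting with $J_0=\emptyset$. A set $I\subseteq\{v_1,\dots,v_i\}$ is \emph{$i$-deficient} if it is independent in $G$ and meets $B_j$ for fewer than $|I|$ indices $j\in J_{i-1}$. Put $J_i=J_{i-1}\cup\{i\}$ if an $i$-deficient set exists, and $J_i=J_{i-1}$ otherwise.

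\begin{claim}\label{cl:hall}
Every set $I\subseteq\{v_1,\dots,v_i\}$ that is independent in $G$ meets $B_j$ for at least $|I|$ indices $j\in J_i$. Every inclusion-minimal $i$-deficient set contains $v_i$ and induces a connected subgraph of $H$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:hall}]
We prove the first statement by induction, the case $i=0$ being trivial. We may assume that $I$ is $i$-deficient. Then $v_i\in I$ by the induction hypothesis. The set $I\setminus\{v_i\}$ accounts for at least $|I|-1$ indices of $J_{i-1}$, and $v_i$ accounts for $i\in J_i$. For the second statement, note that each clique $B_j$ meets at most one component of $H[I]$. So if $I$ is $i$-deficient, then so is the vertex set of one of these components.
\end{proof}

\begin{claim}\label{cl:alpha}
$\alpha(G)=|J_n|$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:alpha}]
Claim~\ref{cl:hall} gives $\alpha(G)\leq|J_n|$. For each $j\in J_n$, fix a minimal $j$-deficient set $I_j$. It meets no $B_\ell$ with $\ell>j$, so it meets $B_\ell$ for at most $|I_j|$ indices $\ell\in J_n$. Go through $J_n$ in decreasing order, and select $I_j$ if $B_j$ is disjoint from all sets selected so far. In the end, every $B_j$ with $j\in J_n$ meets a selected set. So the sizes of the selected sets sum to at least $|J_n|$.

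It remains to show that two selected sets $I_j$ and $I_\ell$ with $j<\ell$ are disjoint and not joined by an edge. Suppose otherwise. Then $H[I_j\cup I_\ell]$ is connected. In this graph, take a shortest path from $v_j$ to a vertex $u$ of index greater than $j$. Such a path exists because $v_\ell\in I_\ell$, and necessarily $u\in I_\ell$. All inner vertices of the path have index less than $j$. If there were any, then the two path neighbors of the earliest one would be adjacent in $H$, giving a shorter path. Hence $u\in B_j\cap I_\ell$, which contradicts the selection of $I_j$.
\end{proof}

It now suffices to compute $J_i$ from $J_{i-1}$. A minimal $i$-deficient set is independent in $G$ and connected in $H$, so it is either $\{v_i\}$ or a subset of $X$ containing $v_i$. If $v_i\notin X$, we only need to test $\{v_i\}$.

If $v_i\in X$, construct a graph $G_i$ from $G[X\cap\{v_1,\dots,v_i\}]$ by adding, for each $j\in J_{i-1}$, a new vertex whose neighborhood is $B_j\cap X\cap\{v_1,\dots,v_i\}$. Then
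\[
\alpha(G_i)=|J_{i-1}|+\max_I\bigl(|I|-|\{j\in J_{i-1}\mid B_j\cap I\neq\emptyset\}|\bigr),
\]
where $I$ ranges over the subsets of $X\cap\{v_1,\dots,v_i\}$ that are independent in $G$. So $i\in J_i$ if and only if $\alpha(G_i)>|J_{i-1}|$. The graph $G_i$ has a vertex cover of size at most $16k^2$. By Proposition~\ref{prop:nt}, the test reduces to one query on a graph with at most $32k^2$ vertices. Such a graph has fill-in $\Oh(k^4)$, so the parameter of the query is polynomially bounded as well. We make one query for each vertex of $X$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Under ETH, we have determined both exponents in the running time of \WdCS{} on almost chordal graphs up to constant factors. They are the same whether or not a decomposition is supplied, and whether $k$ bounds the whole fill-in or only the number of nonedges per bag.

Our approach bypasses two questions of~\cite{FG} and does not answer them. We do not know whether the fill-in has a constant-factor approximation in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$. We also do not know whether the existence of a $k$-almost chordal decomposition can be decided in fixed-parameter time: a bag in Theorem~\ref{thm:decomp} may have many nonedges between the sets that cover it. It also remains open whether Theorem~\ref{thm:kernel} can be strengthened to an ordinary kernel.

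We have not improved the $2^{\Oh(\sqrt k\log k)}\cdot n^{\Oh(1)}$ algorithms of~\cite{FG} for induced minor-free subgraphs in general, or for induced $d$-degenerate subgraphs with $d\geq2$. For induced planar subgraphs, ETH rules out an improvement on the class of all graphs with a $k$-almost chordal decomposition. Indeed, graphs of treewidth $w$ belong to this class for $k=\binom{w+1}{2}$, and Pilipczuk~\cite{Pil} excluded the running time $2^{o(w\log w)}\cdot n^{\Oh(1)}$. This argument does not apply to $\chordalmke$ itself.

Finally, suppose only that $G$ has a tree decomposition in which every bag contains at most $M$ independent sets. Can \textsc{Weighted Independent Set} be solved in time $(Mn)^{\Oh(1)}$ when this decomposition is not given?

\end{document}
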